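# Semicircular factors and the length of Khintchine factorizations for free additive convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chistyakov and Götze proved that every nondegenerate probability measure on the line is a free convolution of at most countably many indecomposable measures. We show that two factors suffice for every measure with a bounded density, and for every measure with a nondegenerate freely infinitely divisible factor. In general no finite number suffices: we construct compactly supported measures with a unique factorization of any prescribed length, finite or infinite. The main tool is that a free convolution of two nondegenerate measures has a semicircular factor if and only if their largest atoms have total mass less than one.

## 1. Introduction

A *law* is a Borel probability measure on $\mathbb R$. It is *nondegenerate* if it is not a point mass, and *decomposable* if it equals $\mu_1\boxplus\mu_2$ with both *factors* $\mu_j$ nondegenerate. A nondegenerate law that is not decomposable is *indecomposable*. We write $\gamma_t$ for the centered semicircle law of variance $t>0$, and put $\alpha(\mu)=\max_x\mu(\{x\})$. Factorizations are counted up to order and translation of the factors.

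### Known results

Chistyakov and Götze [CG] proved that every law has the form $\mu_0\boxplus\mu_1\boxplus\mu_2\boxplus\cdots$, where $\mu_1,\mu_2,\dots$ are at most countably many indecomposable laws, and $\mu_0$ is infinitely divisible with no indecomposable factor. They also proved that $\mu_0$ must be a point mass, and that the factorization need not be unique. Williams [W] gave another proof of the Khintchine decomposition and showed that the factors of a law form a compact set up to translation. These results do not bound the number of factors needed, even for the semicircle law.

A law is known to be indecomposable if it has a singular continuous part [B1], or two atoms with no mass between them [BW].

The subordination functions of a nontrivial free convolution extend continuously to $\mathbb R$ [B1, B2, BBH1]. Belinschi [B2] proved boundedness of the density when $\alpha(\mu_1)+\alpha(\mu_2)<1$, under a condition at infinity. Finer regularity is known when one factor is assumed semicircular [Bi1] or infinitely divisible [BWZ], or when the factors have power-law edges [BES, M].

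### New results

**Theorem A.** *Suppose that either*

1. *$\mu$ is decomposable and has a bounded density, or*
2. *$\mu$ has a nondegenerate $\boxplus$-infinitely divisible factor.*

*Then, for every integer $n\ge2$, the law $\mu$ is a free convolution of exactly $n$ indecomposable laws, in continuum many ways. In case 1 the factors can be chosen with bounded densities.*

Thus every law with a bounded density is a convolution of at most two indecomposable laws. Also, [CG] shows that a nondegenerate infinitely divisible law has an indecomposable factor, whereas Theorem A shows that it is the convolution of two indecomposable laws.

**Theorem B.** *For nondegenerate laws $\mu_1,\mu_2$, the following are equivalent:*

- *(a) $\alpha(\mu_1)+\alpha(\mu_2)<1$;*
- *(b) $\mu_1\boxplus\mu_2=\nu\boxplus\gamma_t$ for some law $\nu$ and some $t>0$;*
- *(c) $\mu_1\boxplus\mu_2$ has a bounded density.*

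*In particular, a law with a bounded density is indecomposable if and only if it has no semicircular factor.*

No moment or support assumptions are made. Biane's regularity theory [Bi1] therefore applies to every convolution satisfying (a). For instance, the cube of its density is Lipschitz on $\mathbb R$; see §4.1.

The last theorem shows that Theorem A cannot be extended to all decomposable laws, and that the infinite products in [CG] are necessary. Let $c_j=2^{-j}$ and $s_j=4^{-j}/10$. Let $\beta_j$ be the two-point law whose reciprocal Cauchy transform is $w-s_j^2/(w-c_j)$.

**Theorem C.** *For nonempty $I\subset\{1,2,\dots\}$, let $\mu_I=\boxplus_{j\in I}\beta_j$, and let $\mu_\emptyset=\delta_0$. Then $\mu_I$ is compactly supported, and its factors are exactly the translates of the $\mu_J$ with $J\subset I$. Its factorization into indecomposable laws is unique. If $I$ is infinite, $\mu_I$ is not a finite convolution of indecomposable laws.*

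We treat only the additive semigroup. The two multiplicative semigroups of [CG] are not considered.

## 2. Preliminaries

Let $\mathbb H$ be the upper half-plane. Put
$$G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad F_\mu=\frac1{G_\mu},\qquad m(\mu)=\sup_{\mathbb H}|\Im G_\mu|.$$
Then $m(\mu)<\infty$ exactly when $\mu$ has a bounded density. We use the following standard facts.

**(P1)** [BV1] For an analytic $F:\mathbb H\to\mathbb H$, the ratio $F(z)/z$ has a nontangential limit at infinity. This limit is $1$ exactly when $F=F_\mu$ for some law $\mu$. The function $G_\mu$ has an inverse $K_\mu(g)\sim1/g$ on a small sector at $0$ around the negative imaginary axis. The transform $R_\mu(g)=K_\mu(g)-1/g$ determines $\mu$, satisfies $\Im R_\mu\le0$, and is additive under $\boxplus$. We have $R_{\gamma_t}(g)=tg$. We write $\varphi_\mu(\zeta)=R_\mu(1/\zeta)$.

**(P2)** [Bi2, CG, BB] If $\mu=\mu_1\boxplus\mu_2$, there are reciprocal Cauchy transforms $\omega_1,\omega_2$ such that
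$$F_\mu(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.$$
In particular, $m(\mu)\le m(\mu_1)$. For each $z\in\mathbb H$, the pair $(\omega_1(z),\omega_2(z))$ is the only solution in $\mathbb H^2$ of $F_{\mu_1}(w_1)=F_{\mu_2}(w_2)=w_1+w_2-z$; see [CG, Lemma 4.2].

**(P3)** [BV3] If $\alpha(\mu_1)+\alpha(\mu_2)>1$, then $\mu_1\boxplus\mu_2$ has an atom.

**(P4)** [BV1; W, §3] If $\mu=\nu_n\boxplus\lambda_n$ and $\lambda_n\to\lambda$ weakly, then a subsequence of $\nu_n$ converges weakly to a law $\nu$ with $\mu=\nu\boxplus\lambda$. Note also that $m$ is weakly lower semicontinuous.

**(P5)** A proper, locally biholomorphic map from a possibly disconnected Riemann surface to $\mathbb H$ is a covering. It therefore maps each component biholomorphically onto $\mathbb H$.

### Centered resolvents

The following variables appear in work of Haagerup and Lehner; see [BBH2, §3]. Here they are ordinary commuting random variables, and $\|\cdot\|$ denotes the $L^2$ norm.

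For $X\sim\mu$ and $w\in\mathbb H$, set
$$g=G_\mu(w),\quad \zeta=\frac1g,\quad U=\frac{\zeta}{w-X},\quad V=U-1,\quad q=\|V\|^2,\quad r=\frac1{1+q}.$$
Direct calculation gives
$$EV=0,\qquad F_\mu'(w)=EU^2=1+EV^2,\qquad \Im w=r\,\Im\zeta. \tag{1}$$
The number $\zeta(1/U-r)=w-X-r\zeta$ is real, and $1-rU=r(q-V)$. Hence
$$|\Im U|=\frac{|\Im g|}{|g|}\,r\,|U|\,|q-V|. \tag{2}$$

**Lemma 1.** *Fix $\mu$ and $M<\infty$. The positive constants below depend only on $\mu$ and $M$.*

- *(a) Along any sequence with $|g|\to\infty$, we have $\limsup r\le\alpha(\mu)$.*
- *(b) If $|g|\le M$ and $q\le2$, then $|g|(1+|w|)\le C$.*
- *(c) If $\mu$ is nondegenerate and $|g|\le M$, then $1-r\ge c|g|^2$.*
- *(d) If the support of $\mu$ has at least three points, then for all $v\in\mathbb C$,*
$$\|\Im(vV)\|\ge \frac{c\,|v|\,\Im w}{|g|(1+|w|)^4}.$$

*Proof.* (a) We may assume that $r\to r_0>0$ and that $w\to w_0$ in the Riemann sphere. Then $U$ is bounded in $L^2$ and tends to $0$ on $\{X\ne w_0\}$. By uniform integrability, $1=E[U1_{X=w_0}]+o(1)$. Cauchy–Schwarz gives $1\le\alpha(\mu)/r_0$.

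(b) Otherwise $gw\to\infty$ and $w\to\infty$ along a sequence. Then $U\to0$ pointwise while $\|U\|^2\le3$, contradicting $EU=1$.

(c) Otherwise $q\to0$ and $q/|g|^2\to0$ along a sequence. Along a subsequence, almost surely,
$$U\to1,\qquad \zeta V=U(\zeta-w+X)\to0.$$
This forces $X$ to be constant.

(d) We have $\Im(vV)=P(X)/|w-X|^2$, where, for real $x$,
$$P(x)=\Im\big(v\zeta(\bar w-x)\big)-(\Im v)|w-x|^2.$$
This is a real polynomial of degree at most two, and its value at the complex point $w$ is $-v\zeta\,\Im w$. Its largest coefficient therefore has modulus at least $|v\zeta|\,\Im w/(1+|w|)^2$.

By the support assumption, $P\mapsto\|P(X)/(1+|X|)^2\|$ is a norm on the three-dimensional space of such polynomials. The claim follows from equivalence of norms and $|w-X|\le(1+|w|)(1+|X|)$. ∎

Given two laws $\mu_1,\mu_2$, call $(w_1,w_2)\in\mathbb H^2$ *admissible* if $G_{\mu_1}(w_1)=G_{\mu_2}(w_2)$, and denote this common value by $g=1/\zeta$. Take classically independent $X_j\sim\mu_j$ and define $U_j,V_j,q_j,r_j$ as above. By (1),
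$$\Im(w_1+w_2-\zeta)=(r_1+r_2-1)\Im\zeta=r_1r_2(1-q_1q_2)\Im\zeta. \tag{3}$$
In particular, $q_1q_2<1$ when $w_j=\omega_j(z)$ with $z\in\mathbb H$.

## 3. Proof of Theorem B

To remove $\gamma_t$ from $\mu_1\boxplus\mu_2$, we shall invert $w_1+w_2-\zeta-tg$ on the set of admissible pairs. The main step is to exclude critical points.

### 3.1. The key estimate

For an admissible pair put $W=V_1V_2$ and $Y=gU_1U_2$.

**Proposition 2.** *Let $\mu_1,\mu_2$ be nondegenerate and not both two-point laws, and let $M<\infty$. For all sufficiently small $t>0$, no admissible pair with $|g|\le M$ satisfies*
$$EW^2=1+t\,EY^2,\qquad E|W|^2<1+t\,E|Y|^2. \tag{4}$$

*Proof.* Suppose such pairs exist along a sequence $t\to0$. Passing to a subsequence and exchanging the indices if necessary, assume $q_2\le q_1$. All implicit constants below are uniform along the sequence.

By Lemma 1(c),
$$E|Y|^2=|g|^2(1+q_1)(1+q_2)\lesssim(1+q_1)q_2\lesssim1+q_1q_2.$$
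Since $E|W|^2=q_1q_2$, (4) gives $|1-q_1q_2|\le tE|Y|^2$. Thus $q_1q_2\to1$, and we may assume $q_2\le2$ and $q_1\ge1/2$.

Put $h=\|\Im W\|$ and $y=|\Im g|>0$. Subtracting the real part of the equation in (4) from the inequality gives
$$h^2<t\,\|\Im Y\|^2. \tag{5}$$
We shall prove both $h=o(y)$ and $h\gtrsim y$. We use the elementary inequality
$$|b|\,|\Im a|\le|\Im(ab)|+|a|\,|\Im b|\qquad(a,b\in\mathbb C). \tag{6}$$

*Step 1: $\|\Im(gV_1)\|\lesssim h+y$.* Let $X_2'$ be a further independent copy of $X_2$, with corresponding variables $U_2',V_2'$. Let $\mathcal E$ be the event
$$|X_2|,\ |X_2'|,\ |U_2|,\ |U_2'|\le L,\qquad |X_2-X_2'|\ge1/L.$$
Since $\mu_2$ is nondegenerate and $\|U_2\|^2\le3$, we can fix $L$ so that $\mathbb P(\mathcal E)\gtrsim1$.

Put $\Xi=1_{\mathcal E}U_2U_2'$. By Lemma 1(b), $|U_2|,|U_2'|\gtrsim1$ on $\mathcal E$. Together with (2), this gives
$$\|\Xi\|\gtrsim1,\qquad \|\Im\Xi\|\le2L^2\frac y{|g|}\|q_2-V_2\|\lesssim\frac{y\sqrt{q_2}}{|g|}.$$
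The identity $V_2-V_2'=g(X_2-X_2')U_2U_2'$ gives $\|\Im(gV_1\Xi)\|\le2Lh$. By (6) and independence,
$$\|\Xi\|\,\|\Im(gV_1)\|\le2Lh+|g|\sqrt{q_1}\,\|\Im\Xi\|\lesssim h+y.$$

*Step 2: $h=o(y)$.* First,
$$\|\Im(gW)\|\le Mh+y\sqrt{q_1q_2}\lesssim h+y.$$
Applying (6) to $(a,b)=(gV_2,V_1)$, and then to $(V_1,g)$, we get
$$\begin{aligned}
\sqrt{q_1}\,\|\Im(gV_2)\|&\le\|\Im(gW)\|+\sqrt{q_2}\,|g|\,\|\Im V_1\|\\
&\le\|\Im(gW)\|+\sqrt{q_2}\,\|\Im(gV_1)\|+y\sqrt{q_1q_2}\lesssim h+y.
\end{aligned}$$
Since $Y=g+gV_1+gV_2+gW$, it follows that $\|\Im Y\|\lesssim h+y$. Now (5) gives $h=o(y)$. By Step 1, we also have $\|\Im(gU_1)\|\lesssim y$.

*Step 3: $w_1$ is bounded.* Let $T=\sqrt{r_1}\,U_1$. Then $\|T\|=1$, and the variance of $T$ is $q_1/(1+q_1)\ge1/3$. Moreover,
$$|\Im(gU_1)|=\frac{\Im w_1}{|w_1-X_1|^2}=y|T|^2,$$
so $T$ is bounded in $L^4$.

Write $T=\kappa\,w_1/(w_1-X_1)$ with $\kappa$ nonrandom, and suppose $w_1\to\infty$ along a subsequence. The fraction tends to $1$ pointwise, so $\kappa$ is bounded by Fatou's lemma. Then $T-\kappa\to0$ pointwise, and hence in $L^2$ by the $L^4$ bound. This contradicts the lower bound on the variance.

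*Step 4: $h\gtrsim y$.* By Step 3, $|g|^2(1+q_1)=E|w_1-X_1|^{-2}\gtrsim1$. By Lemma 1(c), $|g|^2q_1\lesssim q_2q_1\lesssim1$. Using $\Im w_j=r_jy/|g|^2$ and Lemma 1(b), we obtain
$$q_1\asymp|g|^{-2},\quad q_2\asymp|g|^2,\quad \Im w_1\asymp y,\quad \Im w_2\asymp\frac y{|g|^2},\quad 1+|w_2|\lesssim\frac1{|g|}.$$
If $\mu_1$ has at least three support points, apply Lemma 1(d) conditionally on $X_2$, with $v=V_2$:
$$h\gtrsim\frac{\sqrt{q_2}\,\Im w_1}{|g|(1+|w_1|)^4}\gtrsim y.$$
Otherwise $\mu_2$ has at least three support points, and in the same way
$$h\gtrsim\frac{\sqrt{q_1}\,\Im w_2}{|g|(1+|w_2|)^4}\gtrsim y.$$
Either estimate contradicts Step 2. ∎

### 3.2. Proof that (a) implies (b)

Let $\mu=\mu_1\boxplus\mu_2$. Under (a), the laws are not both two-point laws. By Lemma 1(a), there are $M,\varepsilon>0$ such that $r_1+r_2\le1-\varepsilon$ for all admissible pairs with $|g|\ge M$. Choose $t<\varepsilon/M^2$ so small that Proposition 2 applies and, by Lemma 1(c),
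$$1-r_j\ge t|g|^2\qquad\text{whenever }|g|\le M,\quad j=1,2. \tag{7}$$

Put $Z=w_1+w_2-\zeta-tg$. Let $S$ be the set of admissible pairs with $|g|<M$ and $\Im Z>0$. By (3),
$$\frac{\Im Z}{\Im\zeta}=r_1+r_2-1+t|g|^2=r_1r_2\big(1-E|W|^2+tE|Y|^2\big). \tag{8}$$
Write $F_j=F_{\mu_j}$. At an admissible pair, the Jacobian determinant of
$$(w_1,w_2)\mapsto\big(F_1(w_1)-F_2(w_2),\ w_1+w_2-F_1(w_1)-t/F_1(w_1)\big)$$
is
$$F_1'+F_2'-(1-tg^2)F_1'F_2'=1-EW^2+tEY^2.$$
By (8) and Proposition 2, it does not vanish on $S$. So $S$ is a Riemann surface and $Z:S\to\mathbb H$ is locally biholomorphic.

To see that $Z$ is proper, take a sequence in $S$ along which $Z\to z\in\mathbb H$. By (7) and (8), $\Im w_j\ge\Im Z$. If some $w_j\to\infty$ along a subsequence, then $g\to0$ by dominated convergence. The uniqueness in (P2) then gives $w_j=\omega_j(Z+tg)\to\omega_j(z)$, a contradiction. Hence a subsequence converges to an admissible pair with $|g|\le M$ and $\Im Z>0$. Equality $|g|=M$ is excluded by (8) and $tM^2<\varepsilon$, so the limit lies in $S$.

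For large $L$, the pairs $(\omega_1(z),\omega_2(z))$ with $\Im z>L$ form a connected subset of $S$, on which $Z=z-tG_\mu(z)$. Apply (P5) to the component containing them, and regard $\zeta$ as a function of $Z$. This gives an analytic $f:\mathbb H\to\mathbb H$ with
$$f(z-tG_\mu(z))=F_\mu(z)\qquad(\Im z>L).$$
By (P1), $f=F_\nu$ for a law $\nu$, and $K_\nu(g)=K_\mu(g)-tg$. Thus $\mu=\nu\boxplus\gamma_t$.

### 3.3. The other implications

Statement (b) implies (c), because $m(\nu\boxplus\gamma_t)\le m(\gamma_t)<\infty$.

Suppose that (c) holds and (a) fails. Write $\alpha_j=\alpha(\mu_j)\in[0,1)$. By (P3), $\alpha_1+\alpha_2=1$. Translate the laws so that $\mu_j(\{0\})=\alpha_j$. If both are two-point laws, all four atoms have mass $1/2$, and we put the *left* atom of each law at $0$.

Let $w_j=\omega_j(z)$ and $u_j=1/w_j$. Then
$$\alpha_j|\Im u_j|\le|\Im G_{\mu_j}(w_j)|\le m(\mu).$$
The Schwarz–Pick inequality $|u_j'(z)|\le|\Im u_j(z)|/\Im z$ now shows that, for $z=i\eta$ with $\eta\downarrow0$,
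$$u_j=O(\ell),\qquad \ell=\log(1/\eta).$$

Put $V_j^0=\alpha_j^{-1}1_{X_j=0}-1$ and $W^0=V_1^0V_2^0$. Then $\|W^0\|=1$, while $\|W\|<1$ by (3). Since $\zeta=w_1+w_2-z$,
$$p:=E[WW^0]=(\zeta u_1-1)(\zeta u_2-1)=(1-zu_1)(1-zu_2).$$
Therefore $\|W-W^0\|^2\le2-2\Re p=O(\eta\ell)$.

On the event $\{X_1\ne0,\ X_2=0\}$ we have
$$W=\frac{p+X_1u_2(1-zu_1)}{1-X_1u_1},\qquad W^0=-\frac{\alpha_1}{\alpha_2}.$$
On this event, with $d=\alpha_2u_2-\alpha_1u_1$,
$$\alpha_2(1-X_1u_1)(W-W^0)=1+X_1d+O\big(\eta\ell^2(1+|X_1|)\big).$$
The left side tends to zero in probability, because $\ell\sqrt{\eta\ell}\to0$. As $d$ is nonrandom, $X_1$ takes a single nonzero value $x_1$, and $d\to-1/x_1$. By symmetry, $X_2$ takes a single nonzero value $x_2$, and $-d\to-1/x_2$.

So both laws are two-point laws and $x_2=-x_1$. This contradicts our choice of the left atoms, and proves Theorem B. ∎

## 4. Proof of Theorem A

We first show that a semicircular factor allows small perturbations of the $R$-transform. We then increase a factor as far as a density bound permits, and use Theorem B to see that the remaining factor is indecomposable.

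### 4.1. Laws with a semicircular factor

Let $\nu=\nu_0\boxplus\gamma_\tau$, $X\sim\nu_0$ and $G_0=G_{\nu_0}$. For $w\in\mathbb H$ put
$$g=G_0(w),\qquad y=|\Im g|,\qquad A=E(w-X)^{-2},\qquad B=E|w-X|^{-2}.$$
Then
$$y=B\,\Im w,\qquad |g|^2\le B,\qquad B-\Re A=2E\Big(\Im\frac1{w-X}\Big)^2\ge2y^2. \tag{9}$$
By [Bi1], $H(w)=w+\tau G_0(w)$ maps $\{w\in\mathbb H:B<1/\tau\}=H^{-1}(\mathbb H)$ bijectively onto $\mathbb H$, and $G_\nu\circ H=G_0$ there. On the closure of this set in $\mathbb H$,
$$\Re H'=1-\tau\Re A\ge2\tau y^2. \tag{10}$$
In particular $|\Im G_\nu|^2|G_\nu'|\le1/(2\tau^2)$, which gives the Lipschitz statement following Theorem B.

The idea of perturbing the $R$-transform of the semicircle law goes back to [BV2].

**Lemma 3.** *Let $\nu=\nu_0\boxplus\gamma_\tau$ and $b>m(\nu)$. Put $Q=\{g:|\Im g|\le b,\ |g|\le2/\sqrt\tau\}$. There is $\varepsilon>0$ with the following property. Suppose that $\psi$ is analytic near $Q$, real on $Q\cap\mathbb R$, and satisfies $|\psi'|,|\psi''|,|\psi'''|\le\varepsilon$ on $Q$. Then $R_\nu+\psi=R_{\nu'}$ for a law $\nu'$ with $m(\nu')\le b$.*

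*Proof.* Take $\varepsilon\le\tau/2$ with $\tau m(\nu)/(\tau-\varepsilon)<b$. When $g=G_0(w)\in Q$, put
$$Z(w)=w+\tau g+\psi(g),\qquad T=\tau+\frac{\Im\psi(g)}{\Im g}\ge\tau-\varepsilon.$$
Then $\Im Z=(1-TB)\Im w$. Let $\Omega$ be the set of $w\in\mathbb H$ with $g\in Q$ and $\Im Z>0$.

We claim that $g$ lies in the interior of $Q$ for every $w\in\Omega$. We have $|g|^2\le B<1/(\tau-\varepsilon)\le2/\tau$. If $B<1/\tau$, then $y\le m(\nu)$. Otherwise, since $B$ strictly decreases to zero along upward vertical rays, there is a point $w'$ on the ray from $w$ where $B=1/\tau$. By continuity, $\Im w'/\tau=|\Im G_0(w')|\le m(\nu)$. Hence
$$y=B\,\Im w\le\frac{\tau m(\nu)}{\tau-\varepsilon}<b.$$
This proves the claim, so $\Omega$ is open. The map $Z:\Omega\to\mathbb H$ is proper, because $Z-w$ is bounded, $\Im w\ge\Im Z$, and $Q$ is closed.

Write $\tau+\psi'(g)=T+\delta$. Taylor expansion at $\Re g$ gives $|\delta|\le2\varepsilon y$ and $|\Re\delta|\le\varepsilon y^2$. If $Z'(w)=0$ at some $w\in\Omega$, then
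$$A=\frac1{T+\delta}=\frac1T-\frac\delta{T^2}+\frac{\delta^2}{T^2(T+\delta)}.$$
Since $T$ and $|T+\delta|$ are at least $\tau/2$, this gives
$$\Re A\ge1/T-C_\tau\varepsilon y^2>B-C_\tau\varepsilon y^2.$$
For small $\varepsilon$ this contradicts (9).

By (P5), the component of $\Omega$ containing all $w$ with large imaginary part is mapped biholomorphically onto $\mathbb H$. Let $\omega$ be the inverse map. As $\omega(z)-z$ is bounded, $G_0\circ\omega$ is the Cauchy transform of a law $\nu'$. It takes values in $Q$, and $K_{\nu'}(g)=K_{\nu_0}(g)+\tau g+\psi(g)$. ∎

A *crossing* for a law $\nu$ with $m(\nu)<\infty$ is a pair $(\Gamma,\Delta)$ with these properties:

- $\Gamma$ is a polygonal path with vertices in $\mathbb Q+i\mathbb Q$. It leaves $0$ vertically downward and thereafter stays in $-m(\nu)<\Im g<0$.
- $\Delta$ is an open disc of rational radius, centered at the endpoint of $\Gamma$, which meets the line $\Im g=-m(\nu)$.
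- $K_\nu$ continues analytically along $\Gamma\setminus\{0\}$ to a function analytic on $\Delta$.

There are only countably many possible pairs $(\Gamma,\Delta)$.

**Lemma 4.** *Every law $\nu=\nu_0\boxplus\gamma_\tau$ has a crossing.*

*Proof.* Choose $z_n=H(w_n)\in\mathbb H$ with $|\Im G_\nu(z_n)|\to m(\nu)$. By (9), $\Im w_n\ge\tau|\Im G_\nu(z_n)|$. Since $G_0$ vanishes at infinity in each half-plane $\Im w\ge c>0$, a subsequence of $w_n$ converges to some $w_*\in\mathbb H$.

The point $x=H(w_*)$ is real by the maximum principle. By (10), $H'(w_*)\ne0$. Thus $G_\nu=G_0\circ H^{-1}$ extends analytically to a neighborhood of $x$, and $g_*=G_\nu(x)$ satisfies $\Im g_*=-m(\nu)$.

Moreover $G_\nu'(x)\ne0$. Otherwise the image of a small upper half-disc at $x$ would contain points with $\Im g<-m(\nu)$. So $G_\nu$ has a local inverse near $g_*$.

Choose $z_1\in\mathbb H$ near $x$ with $G_\nu(z_1)\in\mathbb Q+i\mathbb Q$. Choose a disc $\Delta$ of rational radius about $G_\nu(z_1)$ which contains $g_*$ and lies in the domain of this local inverse. For small rational $\eta>0$, join $K_\nu(-i\eta)$ to $z_1$ by a path in $\mathbb H$ avoiding the critical points of $G_\nu$. Then $K_\nu$ continues along the image path, which lies in $-m(\nu)<\Im g<0$. A sufficiently close rational polygon, preceded by $[0,-i\eta]$, serves as $\Gamma$. ∎

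### 4.2. A family of indecomposable laws

Let
$$\chi(g)=\sum_{k\ge1}e^{-2^k}\sin(2^kg),\qquad|\Im g|<1.$$
This function is analytic in the strip and real on $\mathbb R$. Up to a function analytic in $\Im g<1$, it equals $(2i)^{-1}\sum_k\xi^{2^k}$ with $\xi=e^{ig-1}$. By Hadamard's gap theorem, $\chi$ does not continue across any point of the line $\Im g=-1$.

Since $m(\gamma_4)=1/2$, Lemma 3 with $b=3/4$ gives $\theta_0>0$ such that, for $0<\theta<\theta_0$, the set
$$\mathcal T_\theta=\{t\le4:\ tg+\theta\chi(g)\text{ is the }R\text{-transform of a law with }m\le1\}$$
contains $4$. This set is bounded below, because $\Im R\le0$ forces $t+\theta\chi'(0)\ge0$. It is closed by (P4), since convolving the law at $t$ with $\gamma_{4-t}$ gives the law at $4$ (here $\gamma_0=\delta_0$). Let $t_\theta=\min\mathcal T_\theta$, and let $\lambda_\theta$ be the corresponding law.

*The law $\lambda_\theta$ is indecomposable.* It has a bounded density, so it is nondegenerate. If it were decomposable, it would have a semicircular factor by Theorem B. If $m(\lambda_\theta)<1$, Lemma 3 with $\psi(g)=-\varepsilon g$ would then contradict the minimality of $t_\theta$. If $m(\lambda_\theta)=1$, Lemma 4 would continue $\chi$ across a point of the line $\Im g=-1$.

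For $s>0$, let $\lambda_{\theta,s}$ be the dilation of $\lambda_\theta$ by $s$. It is indecomposable, and its $R$-transform is
$$R_{\theta,s}(g)=s^2t_\theta g+\theta s\,\chi(sg),\qquad|\Im g|<1/s.$$
This function, even up to an additive constant, determines $s$ through its natural boundary, and then determines $\theta$. So different values of $\theta$ never give translates of the same law.

### 4.3. Factoring a law with a semicircular factor

Let $\mu=\nu_0\boxplus\gamma_\tau$. For $0<\theta<\theta_0$ define
$$\mathcal S_\theta=\{s>0:\ \mu=\nu\boxplus\lambda_{\theta,s}\text{ for a law }\nu\text{ with }m(\nu)\le1/s\}.$$
Lemma 3, with $b=m(\mu)+1$ and $\psi=-R_{\theta,s}$, shows that $\mathcal S_\theta$ contains all small $s$. The set is bounded above because $m(\mu)\le m(\nu)\le1/s$. By (P4) it has a maximum $s_\theta$. Write
$$\mu=\nu_\theta\boxplus\lambda_{\theta,s_\theta},\qquad m(\nu_\theta)\le1/s_\theta. \tag{11}$$

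**Claim.** *The law $\nu_\theta$ is indecomposable for all but countably many $\theta$.*

Each $\nu_\theta$ is nondegenerate. Suppose that it is decomposable. By Theorem B it has a semicircular factor.

If $m(\nu_\theta)<1/s_\theta$, choose $b$ strictly between these numbers. For $s$ slightly larger than $s_\theta$, apply Lemma 3 to $\nu_\theta$ with $\psi=R_{\theta,s_\theta}-R_{\theta,s}$. It gives $s\in\mathcal S_\theta$, contradicting maximality. Hence $m(\nu_\theta)=1/s_\theta$. By Lemma 4, $\nu_\theta$ has a crossing.

It now suffices to show that two such parameters $\theta\ne\theta'$ cannot share a crossing $(\Gamma,\Delta)$. Suppose they do, with $s=s_\theta\ge s'=s_{\theta'}$. On the initial part of $\Gamma$,
$$K_{\nu_{\theta'}}-K_{\nu_\theta}=R_{\theta,s}-R_{\theta',s'}.$$
The right side is analytic in the strip $|\Im g|<1/s$, which contains $\Gamma$. It therefore extends to $\Delta$, and so across a point of the line $\Im g=-1/s$.

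If $s>s'$, then $R_{\theta',s'}$ is analytic at that point. If $s=s'$, the right side is $(\theta-\theta')s\chi(sg)$ plus a linear function. In either case $\chi(sg)$ continues across the point, which is impossible. This proves the claim.

Thus (11) gives continuum many factorizations of $\mu$ into two indecomposable laws with bounded densities.

For more factors, apply this to write $\gamma_{\tau/2}=\lambda\boxplus\rho$, where $\lambda$ is indecomposable with a bounded density. Then
$$\mu=\lambda\boxplus(\nu_0\boxplus\rho\boxplus\gamma_{\tau/2}),$$
and the law in parentheses again has a semicircular factor. Induction gives continuum many factorizations of each length $n\ge2$. By Theorem B, this proves case 1 of Theorem A.

### 4.4. Infinitely divisible factors

For $c\in\mathbb R$, define the law $\mu^{(c)}$ by $F_{\mu^{(c)}}(z)=F_\mu(z+c)-c$ (compare [A]). Then $\varphi_{\mu^{(c)}}(\zeta)=\varphi_\mu(\zeta+c)$. So $\mu\mapsto\mu^{(c)}$ is an automorphism of the free convolution semigroup which fixes each point mass.

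Let $\rho$ be a nondegenerate infinitely divisible factor of $\mu$. Then $\mu$ is decomposable. By the free Lévy–Khintchine formula [BV1],
$$\varphi_\rho(\zeta)=a+\int\frac{1+x\zeta}{\zeta-x}\,d\sigma(x),$$
where $a$ is real and $\sigma$ is a nonzero finite positive measure. Taking imaginary parts in $z=F_\rho(z)+\varphi_\rho(F_\rho(z))$ shows that
$$\Lambda(\zeta):=\int\frac{1+x^2}{|\zeta-x|^2}\,d\sigma(x)<1\qquad\text{on }F_\rho(\mathbb H).$$
By Tonelli's theorem, $\Lambda$ has infinite integral over some bounded real interval. Hence $\Lambda(c)>1$ for some real $c$. By Fatou's lemma, $c$ lies outside the closure of $F_\rho(\mathbb H)$.

Since $F_\mu(\mathbb H)\subset F_\rho(\mathbb H)$ by (P2), the law $\mu^{(c)}$ has a bounded Cauchy transform, and so a bounded density. It is also decomposable. Apply case 1 to $\mu^{(c)}$ and then apply the inverse automorphism. This completes the proof of Theorem A. ∎

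## 5. Proof of Theorem C

The next lemma is an interior analogue of an observation on atoms in [BW, Corollary 2.2].

**Lemma 5.** *Let $\mu=\mu_1\boxplus\mu_2$. If $z,z'\in\mathbb H$ and $F_\mu(z)=F_\mu(z')$, then $\omega_1(z)=\omega_1(z')$ or $\omega_2(z)=\omega_2(z')$.*

*Proof.* Form the centered resolvents of the same variable $X_j$ at $w_j=\omega_j(z)$ and $w_j'=\omega_j(z')$. If $w_j\ne w_j'$, then
$$1+E[V_jV_j']=E[U_jU_j']=\frac{F_{\mu_j}(w_j)-F_{\mu_j}(w_j')}{w_j-w_j'}=0.$$
Hence $q_jq_j'\ge1$. This cannot hold for both $j$, since $q_1q_2<1$ and $q_1'q_2'<1$ by (3). ∎

The law $\beta_j$ is centered, has variance $s_j^2$, and is supported in $[-s_j,c_j+s_j]$. A series of free variables with these laws converges in norm. Thus $\mu_I$ is well defined and compactly supported, and $\varphi_{\mu_I}=\sum_{j\in I}\varphi_j$, where $\varphi_j=\varphi_{\beta_j}$.

*Step 1: the slit domain.* The map
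$$\zeta_j(u)=c_j+u-s_j^2/u$$
takes $\{u\in\mathbb H:|u|>s_j\}$ conformally onto $\mathbb H\setminus L_j$, where $L_j=(c_j,c_j+2is_j]$. For $\zeta=\zeta_j(u)$ with $|u|>s_j$, we have $\varphi_j(\zeta)=s_j^2/u$ and $|\zeta-c_j|\le2|u|$. Hence $|\varphi_j|\le s_j$, and
$$0<\frac{-\Im\varphi_j(\zeta)}{\Im\zeta}=\frac{s_j^2}{s_j^2+|u|^2}\le\min\Big\{\frac12,\ \frac{4s_j^2}{|\zeta-c_j|^2}\Big\}. \tag{12}$$

The discs $D_j=\{|\zeta-c_j|<c_j/3\}$ are disjoint, and $L_j\subset D_j$. Outside $D_j$, the ratio in (12) is at most $0.36\cdot4^{-j}$, and these bounds sum to $0.12$. Consequently
$$H(\zeta)=\zeta+\sum_{j\in I}\varphi_j(\zeta)$$
maps the domain $\Omega=\mathbb H\setminus\bigcup_{j\in I}L_j$ into $\mathbb H$. By analytic continuation, $F_{\mu_I}(H(\zeta))=\zeta$ on $\Omega$.

Now let $\mu_I=\nu_1\boxplus\nu_2$, with subordination functions $\omega_1,\omega_2$. The functions $\Phi_k(\zeta)=\omega_k(H(\zeta))-\zeta$ continue $\varphi_{\nu_k}$ to $\Omega$. By (P2) and (1),
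$$\Phi_1+\Phi_2=\sum_{j\in I}\varphi_j,\qquad 0\le-\Im\Phi_k(\zeta)\le\Im\zeta. \tag{13}$$

*Step 2: each slit is removable for $\Phi_1$ or for $\Phi_2$.* Fix $j\in I$ and let $N=\{u\in\mathbb H:s_j/2<|u|<2s_j\}$. This connected set is invariant under $u\mapsto u^*=-s_j^2/u$, and the fibers of $\zeta_j$ are the sets $\{u,u^*\}$. The image $\zeta_j(N)$ is an open neighborhood of $L_j$ contained in $D_j\cap\mathbb H$. Define
$$\widetilde H(u)=c_j+u+\sum_{k\in I\setminus\{j\}}\varphi_k(\zeta_j(u)),\qquad u\in N.$$
Then
$$\frac{\Im\widetilde H(u)}{\Im\zeta_j(u)}\ge\frac{|u|^2}{s_j^2+|u|^2}-0.12>0.08.$$
So $\widetilde H$ maps $N$ into $\mathbb H$. It agrees with $H\circ\zeta_j$ for $|u|>s_j$. By analytic continuation,
$$F_{\mu_I}(\widetilde H(u))=\zeta_j(u)=F_{\mu_I}(\widetilde H(u^*))\qquad(u\in N).$$

By Lemma 5, the product of the two analytic functions $\omega_k(\widetilde H(u))-\omega_k(\widetilde H(u^*))$, $k=1,2$, vanishes on $N$. One of them therefore vanishes identically. For that $k$, the function $\omega_k\circ\widetilde H$ descends to an analytic function on $\zeta_j(N)$; the singularity at the critical value is removable. Thus $\Phi_k$ extends analytically over $L_j$.

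*Step 3: identification of the factors.* Let $J$ be the set of $j\in I$ for which $\Phi_2$ extends over $L_j$. By (13), we may define
$$\psi=\Phi_1-\sum_{j\in J}\varphi_j=\sum_{j\in I\setminus J}\varphi_j-\Phi_2.$$
The second expression extends over $L_j$ when $j\in J$. By Step 2, the first extends over $L_j$ when $j\in I\setminus J$. The slits accumulate only at $0$, so $\psi$ is analytic on $\mathbb H$.

Both $-\Im\Phi_1$ and $-\Im\sum_{j\in J}\varphi_j$ lie in $[0,\Im\zeta]$. Thus the two functions $\zeta\pm\psi(\zeta)$ have nonnegative imaginary part on $\mathbb H$, and their sum is $2\zeta$. Uniqueness of the Nevanlinna representation shows that $\psi$ is affine with real coefficients. Since $\psi(iy)=o(y)$, it is a real constant.

Hence $\nu_1$ is a translate of $\mu_J$. Conversely, every translate of $\mu_J$ with $J\subset I$ is clearly a factor of $\mu_I$.

*Step 4: uniqueness.* By Step 3, the indecomposable factors of $\mu_I$ are exactly the translates of the $\beta_j$ with $j\in I$. The variance of $\mu_J$ is $\frac1{100}\sum_{j\in J}16^{-j}$. This number determines $J$ and never equals $2s_j^2$. So $\beta_j\boxplus\beta_j$ is not a factor, and no $\beta_j$ occurs twice in a factorization of $\mu_I$.

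A finite or weakly convergent infinite convolution of translates of distinct $\beta_j$, $j\in J$, is a translate of $\mu_J$. It can equal $\mu_I$ only if $J=I$. ∎
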